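\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp decay of capacitance matrices for periodic chains and screens beyond the subwavelength regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

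\begin{abstract}
In [H. Ammari and C. Thalhammer, arXiv:2611.16978], the off-diagonal decay of the static capacitance matrix is determined, and the corresponding problem beyond the subwavelength regime is left open. We solve this problem for periodic chains and screens in three dimensions. At wavenumber $k$, the coupling between cells at distance $|n|$ has order $1/(|n|\log^2|n|)$ in a chain and $(1+k|n|)/|n|^3$ in a screen, and we compute the leading terms. Thus the static law persists for chains but fails for screens, where the couplings are not summable at positive frequency. The results hold for resonators of arbitrary shape whenever the exterior Dirichlet-to-Neumann operator stays bounded in the limit of vanishing absorption. For spheres this is the case at every frequency, Wood anomalies included. We also show that the best approximation of range $N$ to the operator of a screen has error of exact order $N^{-1/2}$.
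\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020).} 35J05, 35P25, 35B40, 42B20.

\medskip
\noindent\textbf{Keywords.} Frequency-dependent capacitance matrix, high-contrast resonator, off-diagonal decay, Rayleigh threshold, Wood anomaly, limiting absorption.

\section{Introduction}

A system of high-contrast resonators can be described, to leading order in the contrast, by a matrix. For subwavelength resonances, such as those of air bubbles in water, this is the capacitance matrix of electrostatics \cite{ADH,Minnaert}. The higher resonances bifurcate from the non-zero Neumann eigenfrequencies of the resonators. They are governed by a \emph{frequency-dependent} capacitance matrix, which is a compression of the exterior Helmholtz Dirichlet-to-Neumann operator \cite{FP}. The off-diagonal decay of these matrices decides how far a defect is felt and how many neighbours a discrete model must retain.

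The static case is well understood. For periodic chains, the Floquet symbol is analysed in \cite{ABQU,AQ}. In \cite{AT}, two-sided bounds are proved for configurations of spheres which need not be periodic. At distance $r$, the entries have order $1/(r\log^2r)$ for chains and $r^{-3}$ for screens, and they are exponentially small for crystals. The proofs represent the entries by hitting probabilities of Brownian motion. Decay estimates in the non-subwavelength regime are posed as an open problem in \cite[Section 7]{AT}.

At positive frequency, exponential decay is proved in \cite{waveguiding} when $k^2$ lies outside the spectrum of the exterior Dirichlet Laplacian. This condition can hold for a crystal. It never holds for a chain or a screen, where that spectrum is $[0,\infty)$. The positivity on which the static bounds rest is lost as well.

In this paper, we determine the decay for periodic chains and screens at positive frequency. If $C_n^k$ is the block coupling two cells separated by the lattice vector $n$, we prove that
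$$
\|C_n^k\|\asymp\frac{1}{|n|\log^2|n|}\quad\text{(chain)},\qquad
\|C_n^k\|\asymp\frac{1+k|n|}{|n|^3}\quad\text{(screen)}
$$
for large $|n|$. These bounds follow from asymptotic formulas, stated in Theorem \ref{thm:main}, whose leading coefficients have rank one and two, respectively. The formulas are uniform in the direction of $n$ and locally uniform in $k$, down to $k=0$. Our one hypothesis is that the exterior operator remains bounded as the absorption vanishes. We show that it is equivalent to the absence of trapped modes, that it holds for every shape at low frequency, and that it holds at all frequencies under a geometric condition satisfied by spheres.

The proof reads the decay off the singularities of the quasi-periodic capacitance at the Rayleigh thresholds. Several ingredients come from earlier work. The cell formulation and the use of a Rellich identity are classical in grating theory \cite{BBS}. For chains of point dipoles, the slowly decaying wave produced by the threshold branch cut is studied in \cite{HS}. For periodic surfaces, the regularity of the Floquet--Bloch transform is used to obtain weighted estimates in \cite{Lechleiter} and a radiation condition in two dimensions in \cite{Zhang2D}. The expansion in products of square roots near intersecting thresholds is used for bi-periodic surfaces in \cite{Zhang3D}. The additional step needed here is a pointwise Fourier estimate for such products, Lemma \ref{lem:product}. It shows that intersections of threshold circles, however many and whether transversal or tangential, create no further term of leading order.

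Section \ref{sec:setup} defines the capacitance coefficients and identifies the wavenumbers that we treat. Section \ref{sec:threshold} describes the quasi-periodic capacitance near the thresholds. In Section \ref{sec:asymp}, we invert the Floquet transform and obtain the main result. Section \ref{sec:examples} applies it to spherical resonators and to finite-range approximations, and Section \ref{sec:conclusion} lists what remains open.

\section{Problem statement and preliminaries}\label{sec:setup}

\subsection{Problem formulation}

Let $d=1$ for a chain and $d=2$ for a screen, and write $x=(y,z)\in\R^d\times\R^{3-d}$. Let $\Lambda\subset\R^d$ be a lattice with unit cell $Y$, dual lattice $\Lambda^*$ and Brillouin zone $Y^*=\R^d/\Lambda^*$. Vectors of $\R^d$ are identified with vectors of $\R^3$ having $z=0$. The resonators in one cell form a non-empty set $D$, which is a finite union of bounded $C^2$ domains with disjoint closures. We assume that the sets $\overline D+n$, $n\in\Lambda$, are disjoint and that the complement $\Omega$ of their union is connected. The normal $\nu$ points out of $D$. We set $\Hc=H^{1/2}(\p D)$ and fix $R$ with $\overline D\subset\{|z|<R\}$. All pairings are bilinear.

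For $k\ge0$, $0<\eps\le1$ and $f\in\Hc$, let $V\in H^1(\Omega)$ solve
\begin{equation}\label{eq:V}
\begin{cases}
\Delta V+(k^2+\iu\eps)V=0&\text{in }\Omega,\\
V=f&\text{on }\p D,\\
V=0&\text{on }\p D+n,\quad n\ne0.
\end{cases}
\end{equation}
We define bounded bilinear forms on $\Hc$ by
$$
C_n^{k,\eps}(f,g)=-\int_{\p D}\frac{\p V}{\p\nu}(x+n)\,g(x)\dx\sigma(x),\qquad n\in\Lambda.
$$
They are the blocks of the form
$\Cc^{k,\eps}(\mathbf f,\mathbf g)=\sum_{m,m'}C^{k,\eps}_{m'-m}(f_m,g_{m'})$
on $\ell^2(\Lambda;\Hc)$, which is minus the exterior Dirichlet-to-Neumann operator. We call $k$ \emph{regular}, and write $k\in\Kc$, if
$$
\sup_{0<\eps\le1}\|\Cc^{k,\eps}\|<\infty.
$$
For such $k$, we will see that $\Cc^{k,\eps}$ converges in norm as $\eps\to0$. The limit is denoted by $\Cc^k$ and its blocks by $C_n^k$.

The capacitance matrices are compressions of $\Cc^k$. The static one is obtained by taking $k=0$ and letting $f,g$ be indicator functions of the boundaries of single resonators. Next, let $v$ and $v_b$ be the exterior and interior wave speeds, and let $\delta$ be the density contrast. Suppose that $(\omega_0/v_b)^2>0$ is a Neumann eigenvalue of $D$, with real orthonormal eigenfunctions $\varphi_j$. The frequency-dependent capacitance matrix of \cite{FP}, with the outgoing condition expressed by limiting absorption, has the entries
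\begin{equation}\label{eq:FP}
\frac{\delta v_b^2}{2\omega_0}\,C_n^k(\varphi_j,\varphi_l),\qquad k=\frac{\omega_0}{v}.
\end{equation}

\subsection{The quasi-periodic capacitance}

Let $M=(\Omega\cap\{|z|<R\})/\Lambda$ and $X=H^1(M)$, and let $X_0\subset X$ consist of the functions vanishing on $\p D$. The Fourier coefficients of $u\in X$ on $|z|=R$ are defined by
$$
u(y,\pm R)=\sum_{q\in\Lambda^*}u_{q,\pm}e^{\iu q\cdot y}\quad(d=2),\qquad
u(y,Re^{\iu\phi})=\sum_{q\in\Lambda^*}\sum_{m\in\Z}u_{q,m}e^{\iu qy+\iu m\phi}\quad(d=1).
$$
For $\alpha\in\R^d$ and $0\le\eps\le1$, set
$$
\rho_q=(\alpha+q)\cdot(\alpha+q)-k^2,\qquad w_q=(\rho_q-\iu\eps)^{1/2},\qquad -\frac\pi2\le\arg w_q\le0.
$$
The \emph{thresholds} are the points where some $w_q$ vanishes. Define, for $u,v\in X$,
\begin{equation}\label{eq:b}
b^\alpha(u,v)=\int_M\Big((\nabla+\iu\alpha)u\cdot(\nabla-\iu\alpha)v-(k^2+\iu\eps)uv\Big)\dx x+\sum_{q\in\Lambda^*}t_q(w_q;u,v),
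\end{equation}
where
$$
t_q(w;u,v)=
\begin{cases}
\displaystyle 2\pi|Y|\sum_{m\in\Z}\lambda_{|m|}(Rw)\,u_{q,m}v_{-q,-m},&d=1,\\[1.2em]
\displaystyle |Y|\,w\sum_\pm u_{q,\pm}v_{-q,\pm},&d=2.
\end{cases}
$$
Here, $\lambda_m(s)=-sK_m'(s)/K_m(s)$ and $\lambda_m(0)=m$, with $K_m$ the modified Bessel function. The terms $t_q$ express that $e^{\iu\alpha\cdot y}u$ continues to $|z|>R$ as a sum of separated solutions with transverse profiles $K_{|m|}(w_q|z|)$ or $e^{-w_q|z|}$. If $w_q=0$, the profiles are $|z|^{-|m|}$ or $1$.

\begin{lemma}\label{lem:bessel}
The following statements hold uniformly in $m\ge0$.
\begin{itemize}
\item[(i)] For small $s\neq0$ with $|\arg s|<\pi$, the $\lambda_m$ are holomorphic. With $c_0=e^\gamma/2$, where $\gamma$ is Euler's constant,
$$
\lambda_0(s)=-\frac1{\log(c_0s)}+\O(|s|),\qquad\lambda_m(s)=m+\O(|s|)\quad(m\ge1).
$$
\item[(ii)] Near any $s_0\ne0$ with $\Re s_0\ge0$, the functions $\lambda_m-m$ are holomorphic and bounded.
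\item[(iii)] If $|s|\ge1$ and $|\arg s|\le\pi/8$, then $\Re\lambda_m(s)\ge0$ and $|\lambda_m(s)|\le C(m+|s|)$.
\end{itemize}
Moreover, $\lambda_m(s)>0$ and $\Im\lambda_m(-\iu s)<0$ for $s>0$.
\end{lemma}

\begin{proof}
We use standard properties of $K_m$ from \cite[Chapter 10]{NIST}. The recurrence relations give
$$
\lambda_m=m+r_m,\qquad r_m=\frac{sK_{m-1}}{K_m},\qquad r_{m+1}=\frac{s^2}{2m+r_m}.
$$
The expansions of $K_0$ and $K_1$ at zero give (i) for $m=0,1$, and the last relation gives it for $m\ge2$. For (ii), note that $K_m$ has no zeros in $\Re s\ge0$, and that $K_m(s)\sim\frac12(m-1)!\,(2/s)^m$ locally uniformly as $m\to\infty$.

For (iii), let $h(r)=K_m(sr)/K_m(s)$. For a decaying function $\chi$ with $\chi(1)=1$,
$$
\lambda_m(s)=\int_1^\infty\big(h'\overline\chi'+(m^2r^{-2}+s^2)h\overline\chi\big)\,r\dx r .
$$
Let $\|\cdot\|_E$ be the norm defined by this form with $|s|^2$ in place of $s^2$. Taking $\chi=h$ gives $\Re\lambda_m\ge\frac12\|h\|_E^2$. Hence $|\lambda_m|\le\|h\|_E\|\chi\|_E$ implies $|\lambda_m|\le2\|\chi\|_E^2$, and we choose $\chi=e^{-(m+|s|)(r-1)}$. The final assertions follow from the positivity of $K_m$ on $(0,\infty)$ and the Wronskian of the Hankel functions.
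\end{proof}

\begin{lemma}\label{lem:form}
The form $b^\alpha$ is bounded on $X$, is continuous in norm in $(\alpha,k,\eps)$, and is the sum of a coercive and a compact form. Fix $(\alpha_0,k_0,\eps_0)$, and let $Q$ be the finite set of $q$ with $w_q=0$ at this point. Then $b^\alpha-\sum_{q\in Q}t_q(w_q)$ extends holomorphically in $(\alpha,k^2+\iu\eps)$ to a complex neighbourhood of the point.
\end{lemma}

\begin{proof}
The $w_q$ with $q\notin Q$ extend holomorphically to a common neighbourhood. There, $|w_q|\le C(1+|q|)$, and $|\arg w_q|\le\pi/8$ for large $|q|$. By Lemma \ref{lem:bessel}, the coefficients in the $t_q$ are $\O(1+|q|+|m|)$. The trace theorem shows that $\sum_{q\notin Q}t_q$ is a locally bounded limit of holomorphic forms, and hence holomorphic. The terms with $q\in Q$ are continuous by Lemma \ref{lem:bessel}(i).

Finally, $\Re t_q(w_q;u,\overline u)\ge0$ for large $|q|$. Each remaining $t_q$ differs from a non-negative form by one which is bounded on $L^2$ of the boundary, and hence compact on $X$.
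\end{proof}

In particular, $b^\alpha$ is Fredholm of index zero on $X$ and on $X_0$. We shall use the following form of unique continuation:
\begin{equation}\label{eq:UC}
v\in X_0,\quad b^\alpha(u,v)=0\ \text{ for all $u\in X$ vanishing near $|z|=R$}\quad\Longrightarrow\quad v=0.
\end{equation}
Indeed, $e^{-\iu\alpha\cdot y}v$, extended by zero into the resonators, solves the Helmholtz equation in $\{|z|<R\}$, and is therefore analytic. Since $b^\alpha(u,v)=b^{-\alpha}(v,u)$, the roles of the two arguments may be exchanged in \eqref{eq:UC}.

When $b^\alpha$ is invertible on $X_0$, we define $u_f^\alpha,v_g^\alpha\in X$ by
$$
u_f^\alpha|_{\p D}=e^{-\iu\alpha\cdot y}f,\quad b^\alpha(u_f^\alpha,X_0)=0,\qquad
v_g^\alpha|_{\p D}=e^{\iu\alpha\cdot y}g,\quad b^\alpha(X_0,v_g^\alpha)=0.
$$
The \emph{quasi-periodic capacitance} is
$$
C^\alpha(f,g)=b^\alpha(u_f^\alpha,v_g^\alpha).
$$
It is $\Lambda^*$-periodic in $\alpha$, because $u_f^{\alpha+q}=e^{-\iu q\cdot y}u_f^\alpha$ and $v_g^{\alpha+q}=e^{\iu q\cdot y}v_g^\alpha$. Also, $v_g^\alpha=u_g^{-\alpha}$, and so $C^{-\alpha}(g,f)=C^\alpha(f,g)$. If $\widetilde b$ is another form invertible on $X_0$, and $\widetilde u_f$, $\widetilde C$ are built from it with the same traces, then
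\begin{equation}\label{eq:difference}
\widetilde C(f,g)-C^\alpha(f,g)=(\widetilde b-b^\alpha)(\widetilde u_f,v_g^\alpha).
\end{equation}
This holds because $\widetilde u_f-u_f^\alpha$ and $\widetilde v_g-v_g^\alpha$ belong to $X_0$.

For $\eps>0$, the form $b^\alpha$ is invertible on $X_0$, since a null vector would extend to an eigenfunction of the quasi-periodic Dirichlet Laplacian with a non-real eigenvalue. The Floquet transform of the solution of \eqref{eq:V} is
$\sum_nV(x+n)e^{-\iu\alpha\cdot n}=e^{\iu\alpha\cdot y}u_f^\alpha(x)$.
Green's formula and Parseval's identity then give
\begin{equation}\label{eq:floquet}
C_n^{k,\eps}=\frac{|Y|}{(2\pi)^d}\int_{Y^*}C^\alpha e^{\iu\alpha\cdot n}\dx\alpha,\qquad
\|\Cc^{k,\eps}\|=\max_{\alpha\in Y^*}\|C^\alpha\|.
\end{equation}

\subsection{Regular wavenumbers}

A \emph{trapped mode} is a non-zero $u\in X_0$ such that $b^\alpha(u,X_0)=0$ for $\eps=0$ and some real $\alpha$. This includes threshold modes, which need not decay in $z$.

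\begin{proposition}\label{prop:regular}
A wavenumber $k$ is regular if and only if it has no trapped mode. In that case $\Cc^{k,\eps}$ converges in norm as $\eps\to0$, and \eqref{eq:floquet} holds for $\eps=0$. The set $\Kc$ is relatively open in $[0,\infty)$ and contains $0$.
\end{proposition}

\begin{proof}
If there is no trapped mode, then $b^\alpha$ is invertible on $X_0$ for all $(\alpha,\eps)\in Y^*\times[0,1]$. By continuity and compactness, $C^\alpha$ converges uniformly as $\eps\to0$. For the same reason, nearby wavenumbers have no trapped mode. For $k=\eps=0$, the identity $b^\alpha(u,\overline u)=0$ forces $e^{\iu\alpha\cdot y}u$ to be constant, so there is no trapped mode.

Conversely, suppose that there is a trapped mode at $\alpha$, and write $b_\eps$ for $b^\alpha$. Since the index is zero, there is $v\in X_0\setminus\{0\}$ with $b_0(X_0,v)=0$. The functional $b_0(\cdot,v)$ on $X$ depends only on the trace on $\p D$, and it is non-zero by \eqref{eq:UC}. We can therefore choose $f$ so that the corresponding solutions $u_\eps=u_f^\alpha$, $\eps>0$, satisfy
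$$
1=b_0(u_\eps,v)=(b_0-b_\eps)(u_\eps,v).
$$
Thus $\|u_\eps\|\to\infty$. If $k$ were regular, the functionals $b_\eps(u_\eps,\cdot)$ would be bounded on $X$, as they are given by $C^\alpha(f,\cdot)$. Then $b_0(u_\eps/\|u_\eps\|,\cdot)\to0$. By the Fredholm property, a subsequence of $u_\eps/\|u_\eps\|$ would converge to a unit vector $u\in X_0$ with $b_0(u,X)=0$. This contradicts \eqref{eq:UC}.
\end{proof}

\begin{proposition}\label{prop:rellich}
If $(0,z)\cdot\nu\ge0$ on $\p D$, then $\Kc=[0,\infty)$.
\end{proposition}

\begin{proof}
Let $b^\alpha(u,X_0)=0$ with $u\in X_0$ and $\eps=0$. From $\Im b^\alpha(u,\overline u)=0$, the coefficients of $u$ vanish whenever $\rho_q<0$. Extend $U=e^{\iu\alpha\cdot y}u$ to $\Omega$ by the separated solutions. Up to a term which decays exponentially together with its gradient,
$$
U=\sum_{q:\,\rho_q=0}e^{\iu(\alpha+q)\cdot y}h_q(z),\qquad|z|>R,
$$
where the $h_q$ are bounded and harmonic. In particular, $\nabla h_q=\O(|z|^{-2})$ for $d=1$, and $\nabla h_q=0$ for $d=2$. The periodic vector field
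$$
F=2\Re\Big[\Big(z\cdot\nabla_z\overline U+\frac{3-d}2\,\overline U\Big)\nabla U\Big]-\big(|\nabla U|^2-k^2|U|^2\big)(0,z)
$$
satisfies $\nabla\cdot F=2|\nabla_zU|^2$. Since $U$ is $H^2$ up to $\p D$ and vanishes there, the flux of $F$ through $|z|=r$, over one period, equals
$$
2\int_{(\Omega\cap\{|z|<r\})/\Lambda}|\nabla_zU|^2\dx x+\int_{\p D}(0,z)\cdot\nu\,\Big|\frac{\p U}{\p\nu}\Big|^2\dx\sigma.
$$
For the threshold terms, $|\nabla_yU|^2-k^2|U|^2$ has zero mean in $y$. Hence the flux tends to zero as $r\to\infty$, and $\nabla_zU=0$ in $\Omega$. Consider the rays from infinity which have constant $y$ and hit a resonator. The function $U$ vanishes along them up to the first hit, and therefore on an open set. By analyticity, $U=0$.
\end{proof}

From now on, $\eps=0$ and $k\in\Kc$.

\section{The quasi-periodic capacitance near the thresholds}\label{sec:threshold}

\subsection{Grazing amplitudes}

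Let $e\in\R^d$ be a unit vector. At the quasi-momentum $\alpha=ke$ we have $w_0=0$, so $u_f^{ke}$ contains a component which does not depend on $z$. Its amplitude is
$$
p_e(f)=(u_f^{ke})_{0,0}\quad(d=1),\qquad p_e^\pm(f)=(u_f^{ke})_{0,\pm}\quad(d=2).
$$
These numbers do not depend on $R$. We set
\begin{equation}\label{eq:P}
P_e^k(f,g)=p_e(f)\,p_{-e}(g)\quad(d=1),\qquad
P_e^k(f,g)=\sum_\pm p_e^\pm(f)\,p_{-e}^\pm(g)\quad(d=2).
\end{equation}

\begin{lemma}\label{lem:rank}
The form $P_e^k$ is continuous in $(k,e)$ and has rank $d$.
\end{lemma}

\begin{proof}
Continuity follows from Lemma \ref{lem:form}. Let $\ell(u)=u_{0,0}$ if $d=1$, and let $\ell$ be any non-trivial combination of $u_{0,+}$ and $u_{0,-}$ if $d=2$. It suffices to show, for every $e$, that $f\mapsto\ell(u_f^{ke})$ is not zero.

Write $b=b^{ke}$, and let $v\in X_0$ solve $b(u,v)=\ell(u)$ for all $u\in X_0$. Then $v\ne0$. Suppose that $\ell(u_f^{ke})=0$ for all $f$. Since also $b(u_f^{ke},v)=0$, we get $b(u,v)=\ell(u)$ for all $u\in X$. As $\ell$ is supported on $|z|=R$, this contradicts \eqref{eq:UC}.
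\end{proof}

\subsection{Chains}

For a chain, the singularities of $C^\alpha$ are logarithmic branch points at $\pm k+\Lambda^*$. Only those at $k+\Lambda^*$ obstruct continuation into the upper half-plane.

\begin{lemma}\label{lem:chain}
Let $d=1$ and $k_0\in\Kc$. There is $\eta>0$ such that the following holds uniformly for $k\ge0$ near $k_0$. The function $C^\alpha$ has a bounded, periodic, holomorphic extension to the strip $0<\Im\alpha<\eta$, slit along $k+\Lambda^*+\iu[0,\eta]$, and it is continuous up to the boundary. Its values $C^{\rm r}(t)$ and $C^{\rm l}(t)$ on the right and left of the slit at $\alpha=k+\iu t$ satisfy
\begin{equation}\label{eq:jump}
C^{\rm r}(t)-C^{\rm l}(t)=\frac{2\pi^2\iu|Y|}{L(t)^2}\big(P_1^k+o(1)\big)\quad\text{as }t\to0,\qquad
L(t):=-\frac12\log\big(t\,|2k+\iu t|\big).
\end{equation}
\end{lemma}

\begin{proof}
In the slit strip, define $w_q=(\alpha+q-k)^{1/2}(\alpha+q+k)^{1/2}$ with
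$$
\arg(\alpha+q-k)\in[-3\pi/2,\pi/2],\qquad\arg(\alpha+q+k)\in[0,\pi].
$$
This agrees with our definition for real $\alpha$, and $|\arg w_q|\le3\pi/4$. By Lemmas \ref{lem:form} and \ref{lem:bessel}(i), the continued form $b^\alpha$ tends in norm to its value at $(\alpha_0,k_0)$ as $(\alpha,k)$ approaches any real point $(\alpha_0,k_0)$. By compactness of $Y^*$, it is invertible on $X_0$, with bounded inverse, if $\eta$ and $|k-k_0|$ are small. This gives the extension.

At $\alpha=k+\iu t$, only the term $q=0$ of \eqref{eq:b} differs between the two sides. The two values of $w_0$ satisfy
$$
\log w_0^{\rm r}-\log w_0^{\rm l}=\iu\pi,\qquad\log|w_0^{\rm r}|=\log|w_0^{\rm l}|=-L(t),
$$
and $L(t)\asymp|\log t|$. Lemma \ref{lem:bessel}(i) gives
$$
(b^{\rm r}-b^{\rm l})(u,v)=2\pi|Y|\,\frac{\iu\pi}{L(t)^2}\,u_{0,0}v_{0,0}+\O\big(L(t)^{-3}\|u\|\,\|v\|\big).
$$
We insert this in \eqref{eq:difference}. The forms $b^{\rm r}$ and $b^{\rm l}$ are jointly continuous in $(t,k)$ up to $t=0$. Hence $u_f^{\rm r}\to u_f^k$ and $v_g^{\rm l}\to v_g^k=u_g^{-k}$, uniformly in $k$ and in unit vectors $f,g$. This proves \eqref{eq:jump}.
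\end{proof}

\subsection{Screens}

For a screen, the singularities lie on the circles $|\alpha+q|=k$. Distinct circles meet as soon as $2k$ reaches the length of a shortest non-zero vector of $\Lambda^*$.

\begin{lemma}\label{lem:screen}
Let $d=2$, $k_0\in\Kc$, $\alpha_0\in\R^2$ and $Q=\{q:|\alpha_0+q|=k_0\}$. For $(\alpha,k)$ near $(\alpha_0,k_0)$, we have $w_q\ne0$ for $q\notin Q$, and
\begin{equation}\label{eq:expansion}
C^\alpha=\sum_{S\subset Q}a_S(\alpha,k^2)\prod_{q\in S}w_q,
\end{equation}
where the $a_S$ are analytic. If $q\in Q$ and $\alpha+q=ke$ with $|e|=1$, then
\begin{equation}\label{eq:coefficient}
\sum_{S\ni q}a_S(\alpha,k^2)\prod_{q'\in S\setminus\{q\}}w_{q'}=|Y|\,P_e^k.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:b}, regard the $w_q$, $q\in Q$, as independent complex variables. By Lemma \ref{lem:form}, the resulting capacitance is a holomorphic function $G(\alpha,k^2,(w_q)_{q\in Q})$ near $(\alpha_0,k_0^2,0)$. Splitting $G$ into even and odd parts in each $w_q$ gives
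$$
G=\sum_{S\subset Q}G_S\big(\alpha,k^2,(w_q^2)_{q\in Q}\big)\prod_{q\in S}w_q
$$
with holomorphic $G_S$. Substituting $w_q^2=\rho_q$ yields \eqref{eq:expansion}. At $w_q=0$, the left-hand side of \eqref{eq:coefficient} is $\p G/\p w_q$. By \eqref{eq:difference}, this derivative is
$$
|Y|\sum_\pm(u_f^\alpha)_{q,\pm}(v_g^\alpha)_{-q,\pm}
=|Y|\sum_\pm(u_f^{ke})_{0,\pm}(u_g^{-ke})_{0,\pm}.\qedhere
$$
\end{proof}

\section{Asymptotics of the capacitance coefficients}\label{sec:asymp}

We need the Fourier transforms of the terms in \eqref{eq:expansion}. In the next two lemmas, $x\in\R^2$, $e=x/|x|$, and
$$
\widehat h(x)=\int_{\R^2}h(\alpha)e^{\iu\alpha\cdot x}\dx\alpha,\qquad
\Gamma(x)=2\pi\,\frac{(\iu k|x|-1)\,e^{\iu k|x|}}{|x|^3}.
$$
The estimates are uniform in $e$ and for amplitudes $a$ in bounded subsets of $C_c^\infty(\R^2)$.

\begin{lemma}\label{lem:single}
For $q\in\Lambda^*$, uniformly for bounded $k\ge0$,
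$$
\widehat{aw_q}(x)=\Gamma(x)\,e^{-\iu q\cdot x}\big(a(ke-q)+\O(|x|^{-1})\big)\quad\text{as }|x|\to\infty.
$$
\end{lemma}

\begin{proof}
By translation, we may take $q=0$. The plane-wave representation of the outgoing fundamental solution in $\R^3$, restricted to a plane, reads $\widehat{1/w_0}=2\pi e^{\iu k|x|}/|x|$. Hence
$$
\widehat{w_0}=(-\Delta-k^2)\frac{2\pi e^{\iu k|x|}}{|x|}
$$
as distributions, and this equals $\Gamma$ away from the origin. Moreover, $\widehat{aw_0}=(2\pi)^{-2}\,\widehat{w_0}*\widehat a$.

Split $\widehat a(x')$ by a smooth cut-off into parts supported in $|x'|\ge|x|/4$ and $|x'|\le|x|/2$. The first part contributes $\O(|x|^{-N})$ for every $N$, as is seen by moving the Laplacian onto it. On the support of the second,
$$
\Gamma(x-x')=\Gamma(x)\Big(e^{-\iu ke\cdot x'}+\O\big((1+|x'|)^2/|x|\big)\Big).
$$
The result follows from Fourier inversion and the bound $|\Gamma(x)|\ge2\pi|x|^{-3}$.
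\end{proof}

\begin{lemma}\label{lem:product}
Let $S\subset\Lambda^*$ be finite and $h=a\prod_{q\in S}w_q$. Uniformly for $k$ in compact subsets of $(0,\infty)$,
$$
\widehat h(x)=\Gamma(x)\sum_{q\in S}e^{-\iu q\cdot x}\Big(a\prod_{q'\in S\setminus\{q\}}w_{q'}\Big)(ke-q)+o(|x|^{-2})\quad\text{as }|x|\to\infty.
$$
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let
$$
\psi(t)=(t-\iu0)^{1/2}\big(\chi(t)-\chi(2t)\big)\in C_c^\infty(\R).
$$
On the support of $a$ we have $w_q=\sum_\sigma\sigma^{1/2}\psi(\rho_q/\sigma)$, where $\sigma$ runs over the powers of two below a fixed constant. Thus $h$ is the uniformly convergent sum of the functions
$$
h_{\boldsymbol\sigma}=A_{\boldsymbol\sigma}\,a\prod_{q\in S}\psi(\rho_q/\sigma_q),\qquad
A_{\boldsymbol\sigma}=\prod_{q\in S}\sigma_q^{1/2}.
$$
Fix a power of two $\theta\le\min(1,k^2/4)$. Let $h'$ be the sum of the terms in which at least two of the $\sigma_q$ are at most $\theta$. We claim that
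\begin{equation}\label{eq:remainder}
|\widehat{h'}(x)|\le C\theta^{1/2}|x|^{-2},
\end{equation}
with $C$ independent of $\theta$.

Consider one such term, and let $\sigma=\sigma_q$ be its smallest scale. In polar coordinates $\alpha+q=r(\cos\phi,\sin\phi)$, the term is supported where $r\ge k/2$ and $|r-k|\le C\sigma$. On a circle $r=\text{const}$, every $\rho_{q'}$ is an affine function of some $\cos(\phi-\phi_{q'})$, so it has at most two arcs of monotonicity. Consequently, the total variation of $\psi^{(l)}(\rho_{q'}/\sigma_{q'})$ on that circle is at most $2\|\psi^{(l+1)}\|_{L^1}$, \emph{independently of $\sigma_{q'}$}. Each derivative in $\alpha$ costs at most a factor $C/\sigma$. By the product rule, for $j=0,2$,
$$
\sup_\phi|(e\cdot\nabla)^jh_{\boldsymbol\sigma}|+\int_0^{2\pi}|\p_\phi(e\cdot\nabla)^jh_{\boldsymbol\sigma}|\dx\phi\le CA_{\boldsymbol\sigma}\sigma^{-j}.
$$
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} gives, for $\mu>0$ and $g\in C^1$,
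$$
\Big|\int_0^{2\pi}e^{\iu\mu\cos(\phi-\phi_0)}g(\phi)\dx\phi\Big|\le C\mu^{-1/2}\Big(\sup|g|+\int_0^{2\pi}|g'|\dx\phi\Big).
$$
Apply this with $\mu=r|x|$ and integrate in $r$. Since $|x|^j|\widehat{h_{\boldsymbol\sigma}}(x)|$ is the modulus of the Fourier transform of $(e\cdot\nabla)^jh_{\boldsymbol\sigma}$ at $x$, we obtain
$$
|\widehat{h_{\boldsymbol\sigma}}(x)|\le C\sigma^{3/2}|x|^{-1/2}\min\big(1,(\sigma|x|)^{-2}\big)\prod_{q'\ne q}\sigma_{q'}^{1/2}.
$$
The sum over $\sigma$ of the factors in front of the product is $\O(|x|^{-2})$. The sum of the product over the other scales is $\O(\theta^{1/2})$, because one of them is at most $\theta$. This proves \eqref{eq:remainder}.

The functions $w_q^\theta=w_q\,(1-\chi(\rho_q/\theta))$ are smooth, and $|w_q-w_q^\theta|\le(2\theta)^{1/2}$. The terms not included in $h'$ add up to
$$
h-h'=a\prod_{q\in S}w_q^\theta+\sum_{q\in S}w_q\Big(a\,\chi(\rho_q/\theta)\prod_{q'\ne q}w_{q'}^\theta\Big).
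$$
The first term belongs to $C_c^\infty$, and Lemma \ref{lem:single} applies to the others. Together with \eqref{eq:remainder}, this gives the asserted formula with an error of at most $C\theta^{1/2}|x|^{-2}+C_\theta|x|^{-3}$. Let $|x|\to\infty$ and then $\theta\to0$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
Let $k\in\Kc$, and write $e=n/|n|$ for $n\in\Lambda\setminus\{0\}$. As $|n|\to\infty$, the capacitance coefficients of a chain satisfy
\begin{equation}\label{eq:mainchain}
C_n^k=-\frac{4\pi|Y|^2\,e^{\iu k|n|}}{|n|\,\log^2\!\big(|n|^2/(1+k|n|)\big)}\,\big(P_e^k+o(1)\big),
\end{equation}
and those of a screen satisfy
\begin{equation}\label{eq:mainscreen}
C_n^k=\frac{|Y|^2}{2\pi}\,\frac{(\iu k|n|-1)\,e^{\iu k|n|}}{|n|^3}\,\big(P_e^k+o(1)\big).
\end{equation}
Here, $P_e^k$ is the form \eqref{eq:P}, of rank one for a chain and two for a screen. The remainders tend to zero in norm, uniformly in $e$ and for $k$ in compact subsets of $\Kc$. With the same uniformity, for large $|n|$,
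\begin{equation}\label{eq:twosided}
\|C_n^k\|\asymp\frac1{|n|\log^2|n|}\quad(d=1),\qquad
\|C_n^k\|\asymp\frac{1+k|n|}{|n|^3}\quad(d=2).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to consider $k$ in a small neighbourhood of a given $k_0\in\Kc$.

\emph{Chains.} Since $C_{-n}^k(f,g)=C_n^k(g,f)$ and $P_{-e}^k(f,g)=P_e^k(g,f)$, we may assume that $n>0$. By Lemma \ref{lem:chain}, we can move the contour in \eqref{eq:floquet} up to $\Im\alpha=\eta$. The new contour descends along the left of the slit and ascends along its right, so
$$
C_n^k=\frac{\iu|Y|}{2\pi}\,e^{\iu kn}\int_0^\eta e^{-tn}\big(C^{\rm r}(t)-C^{\rm l}(t)\big)\dx t+\O(e^{-\eta n}).
$$
The part $t\ge n^{-1/2}$ is $\O(e^{-\sqrt n})$. In the remaining part, use \eqref{eq:jump} and put $t=\tau/n$. There, $L(\tau/n)\ge c\log n$ and $|L(\tau/n)-L(1/n)|\le|\log\tau|$. Dominated convergence gives
$$
C_n^k=-\frac{\pi|Y|^2e^{\iu kn}}{n\,L(1/n)^2}\big(P_1^k+o(1)\big).
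$$
As $L(1/n)=\frac12\log(n^2/(1+kn))+\O(1)$, this is \eqref{eq:mainchain}.

\emph{Screens.} Choose finitely many $\chi_l\in C_c^\infty(\R^2)$, each supported in a neighbourhood given by Lemma \ref{lem:screen}, such that $\sum_l\sum_{q\in\Lambda^*}\chi_l(\cdot-q)=1$. By \eqref{eq:floquet},
$$
C_n^k=\frac{|Y|}{4\pi^2}\sum_l\widehat{\chi_lC^\alpha}(n).
$$
Insert \eqref{eq:expansion} and evaluate on unit vectors $f,g$. The terms with $S=\emptyset$ decay faster than any power. If $k_0=0$, each set $Q$ has at most one element, and Lemma \ref{lem:single} applies to all the other terms. If $k_0>0$, we use Lemma \ref{lem:product} and note that $|\Gamma(n)|\asymp|n|^{-2}$. In both cases, \eqref{eq:coefficient} and $e^{-\iu q\cdot n}=1$ give
$$
\widehat{\chi_lC^\alpha}(n)=\Gamma(n)\Big(|Y|\,P_e^k\sum_{q\in\Lambda^*}\chi_l(ke-q)+o(1)\Big).
$$
The indices $q\notin Q$ may be included here because $\chi_l(ke-q)=0$ for them. Summing over $l$ proves \eqref{eq:mainscreen}.

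Finally, Lemma \ref{lem:rank} and compactness show that $\|P_e^k\|$ is bounded above and below, which gives \eqref{eq:twosided}.
\end{proof}

\begin{remark}
By Proposition \ref{prop:regular}, the theorem holds uniformly on some interval $[0,k_1]$, whatever the shape of $D$. For a screen at a small frequency, the static law $|n|^{-3}$ is therefore valid only for $|n|\lesssim1/k$. Beyond this distance, it is replaced by $k|n|^{-2}$.
\end{remark}

\section{Examples and consequences}\label{sec:examples}

\subsection{Spherical resonators}

Let $D$ be a ball centred at the origin. Then $(0,z)\cdot\nu\ge0$, so every $k\ge0$ is regular by Proposition \ref{prop:rellich}. Hence Theorem \ref{thm:main} gives the bounds $\O(1/(|n|\log^2|n|))$ and $\O(|n|^{-2})$ for all the entries \eqref{eq:FP}, at every Neumann frequency and for all wave speeds. The lower bounds in \eqref{eq:twosided} concern whole blocks. We now check that the rates are also attained by individual entries.

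\begin{corollary}
Let $D$ be a ball centred at the origin, let $k>0$ and let $e$ be a unit vector. There is a non-constant real Neumann eigenfunction $\varphi$ of $D$ with $P_e^k(\varphi,\varphi)\ne0$. For a suitable $v_b$, the corresponding entry \eqref{eq:FP} thus has the exact order given in \eqref{eq:twosided} as $|n|\to\infty$ with $n/|n|\to e$.
\end{corollary}

\begin{proof}
Choose a real Neumann eigenbasis whose elements are even or odd under each of the maps $y\mapsto-y$ and $z\mapsto-z$. It spans a dense subspace of $H^1(D)$. Write $p$ for $p_e$ or $p_e^+$, composed with the trace. This functional on $H^1(D)$ is non-zero by Lemma \ref{lem:rank}, and it vanishes on $H^1_0(D)$. It is therefore not a multiple of $\varphi\mapsto\int_D\varphi$, and so $p(\varphi)\ne0$ for some non-constant basis element $\varphi$.

The two symmetries preserve $\Omega$. They give $P_e^k(\varphi,\varphi)=\pm d\,p(\varphi)^2\ne0$. If $\mu$ is the eigenvalue of $\varphi$, take $v_b=vk/\sqrt\mu$.
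\end{proof}

For comparison, let $k=0$ and $f=g=1$, with $D$ of any shape. Then $u_f^0=1$ and $P_e^0(1,1)=d$, so
$$
C_n^0(1,1)\sim-\frac{\pi|Y|^2}{|n|\log^2|n|}\quad(d=1),\qquad
C_n^0(1,1)\sim-\frac{|Y|^2}{\pi|n|^3}\quad(d=2).
$$
These formulas agree with the two-sided bounds of \cite{AT}.

\subsection{Finite-range approximation of a screen}

For a screen with $k>0$, Theorem \ref{thm:main} gives $\sum_n\|C_n^k\|=\infty$. The error made by discarding distant interactions therefore cannot be estimated by summing the tail. We say that a bounded form $\mathcal B$ on $\ell^2(\Lambda;\Hc)$ has \emph{range $N$} if its blocks vanish for $|m-m'|>N$. It need not be translation invariant.

\begin{corollary}
Let $d=2$ and $k\in\Kc\setminus\{0\}$. As $N\to\infty$,
$$
\inf\big\{\|\Cc^k-\mathcal B\|:\ \mathcal B\text{ has range }N\big\}\asymp N^{-1/2}.
$$
\end{corollary}

\begin{proof}
By \eqref{eq:expansion}, $C^\alpha$ is H\"older continuous of exponent $1/2$. Let $\chi$ be smooth and supported in the unit disc, with $\chi(0)=1$. The form with blocks $\chi(n/N)C_n^k$ has range $N$. Its symbol is the convolution of $C^\alpha$ with a Schwartz kernel of integral one at scale $1/N$. This gives the upper bound.

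For the lower bound, fix a unit vector $e$ and $f,g$ with $P_e^k(f,g)\ne0$. Consider the sets
$$
T_j=\big\{m\in\Lambda:\ jN\le m\cdot e\le(j+1)N,\ |m\cdot e^\perp|\le(N/k)^{1/2}\big\},\qquad j=0,3,
$$
each of which has $\asymp N^{3/2}$ elements. If $m\in T_0$, $m'\in T_3$ and $n=m'-m$, then $2N\le n\cdot e\le4N$ and $0\le k(|n|-n\cdot e)\le1$. Moreover, $n/|n|\to e$ uniformly as $N\to\infty$.

Let $f_m=e^{\iu ke\cdot m}f$ on $T_0$ and $g_{m'}=e^{-\iu ke\cdot m'}g$ on $T_3$, extended by zero. By \eqref{eq:mainscreen}, the terms $C^k_{m'-m}(f_m,g_{m'})$ have modulus $\asymp N^{-2}$ and lie in a sector of opening $1+o(1)$. Hence $|\Cc^k(\mathbf f,\mathbf g)|\ge cN$. On the other hand, $\|\mathbf f\|\,\|\mathbf g\|\asymp N^{3/2}$, and $\mathcal B(\mathbf f,\mathbf g)=0$ for every $\mathcal B$ of range $N$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have found the off-diagonal decay of the frequency-dependent capacitance matrix, with its leading term, for periodic chains and screens at every regular wavenumber. The long-range coupling is carried by waves which graze the structure, and its strength is determined by the threshold cell problems at $\alpha=\pm ke$. Together with the exponential bound of \cite{waveguiding} for crystals in an exterior gap, this answers the question of \cite{AT} on the non-subwavelength regime for periodic structures whose exterior operator is bounded.

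Our method uses periodicity, whereas the static bounds of \cite{AT} do not. Disordered chains and screens at positive frequency remain open. We also do not treat wavenumbers with trapped modes. There, by Proposition \ref{prop:regular}, the exterior operator blows up as the absorption vanishes, and the trapped modes would have to be included in the discrete model.

\end{document}
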